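# Condensation in the box version of the interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collin, Jahnel and König described the free energy of a box version of the interacting Bose gas by a variational formula with a microscopic and a macroscopic part. They left open whether the macroscopic part, the condensate, ever has to appear. We prove that it does. For on-site repulsion at low activity, and for a range of power-law weights at weak coupling, we bound the microscopic part of every minimiser uniformly in the particle density. Hence the critical density is finite. We also show that the expected criterion for the transition, summability of $kq_k$, is neither necessary nor sufficient. In $d\ge2$ we obtain a dichotomy for a class of weights that includes those of the Bose gas: as the activity vanishes, the critical density tends to zero if the repulsion is on-site, and to infinity otherwise.

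## 1. Macroscopic boxes in an interacting gas: our main purpose

Feynman [F53] proposed to recognise Bose–Einstein condensation by the appearance of very long cycles in a gas of interacting loops. To study this picture by large deviations, Collin, Jahnel and König [CJK22] replaced the loops by boxes. Their main theorem writes the free energy, at every density, as a minimum over pairs $(m,\psi)$. Here $m$ lists the densities of the boxes of each finite size, and $\psi$ is the law of the number of macroscopic boxes that cover a site. The theorem does not say where the minimum is attained, and the existence of the phase transition is the main problem left open in [CJK22, Section 3.1].

The difficulty is that a macroscopic box can be imitated, at arbitrarily small cost, by a tiling with large finite boxes. An estimate with an error of volume order therefore cannot decide the question. We locate the minimisers by the following strategy.

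1. Replace the macroscopic boxes by an arbitrary integer-valued *background* on a torus, and maximise the partition function over all backgrounds. Adding a box to a maximiser cannot increase the partition function, and this bounds all correlation functions.
2. Show that a maximiser is constant, by cutting it along its interfaces and gluing the pieces to two homogeneous states.
3. Transfer the bounds to the variational formula and to the canonical ensemble.

Section 2 contains the model and the results, and Section 3 discusses open questions and earlier work. In Section 4 we introduce backgrounds and carry out the transfer. The main theorem is proved in Section 5, and the results for other potentials in Section 6.

## 2. The model, and main results

### 2.1. The model and its free energy

For $k\in\mathbb N$ fix a set $G_k\subset\mathbb Z^d$ with $k$ elements that lies between the discrete cubes $[-L_k,L_k]^d$ and $[-L_k-1,L_k+1]^d$ for some $L_k\in\mathbb N_0$. For odd $\ell$, the set $G_{\ell^d}$ is then a cube. A *box* is a translate $B=x+G_k$, and $x$ is its *point*. Under the reference measure $\mathbb P$, the multiplicities $\xi_B$ are independent Poisson variables with means $q_B=q_{|B|}$. Throughout, $q$ is positive and summable with $q_k=\mathrm e^{o(k)}$. We write $\rho_{\rm f}=\sum_kkq_k\le\infty$ for the critical density of the free gas.

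The particle numbers form the field $\eta=\eta^\xi=\sum_B\xi_B1_B$. The potential $v\colon\mathbb Z^d\to[0,\infty)$ is symmetric and finitely supported, with $\bar v=\sum_zv(z)>0$ and $\hat v(\omega)=\sum_zv(z)\cos(\omega\cdot z)$. We call it *on-site* if $v=\lambda1_{\{0\}}$.

Let $\Lambda_N$ be a centred cube of volume $N/\rho$, and keep only the boxes contained in it. Let $Z_N$ be the expectation of $\mathrm e^{-\langle\eta,v*\eta\rangle}1\{\sum_x\eta_x=N\}$, let $\widehat{\mathbb P}_N$ be the corresponding canonical measure, and let $N_k$ count the boxes of size $k$.

For a stationary law $P$ of $\xi$, let $I(P)$ be its relative entropy density with respect to $\mathbb P$. Put $m_k(P)=P(\xi_{G_k})$, $\rho(P)=P(\eta_0)$ and $\mathcal E(P)=\sum_zv(z)P(\eta_0\eta_z)$. For a sequence $m$ and a probability measure $\psi$ on $\mathbb N_0$, define
$$\varphi(m,\psi)=\inf\sum_n\psi(n)\big[I(P_n)+\mathcal E(P_n)+2\bar vn\rho(P_n)+\bar vn^2\big],\tag{2.1}$$
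where the infimum is over stationary $P_0,P_1,\dots$ with $\sum_n\psi(n)m_k(P_n)=m_k$ for all $k$. With $\rho_{\rm ma}(\psi)=\sum_nn\psi(n)$, put
$$\chi(\rho)=\inf\Big\{\varphi(m,\psi)\colon\sum_kkm_k+\rho_{\rm ma}(\psi)=\rho\Big\}.\tag{2.2}$$
We use the following facts from [CJK22, Theorem 2.1 and Lemmas 2.2–2.4].

- **(F1)** $|\Lambda_N|^{-1}\log Z_N\to-\chi(\rho)$, and $\chi$ is convex and continuous on $[0,\infty)$.
- **(F2)** The infima in (2.1) and (2.2) are attained, and $\chi(\rho)=\inf\{I(P)+\mathcal E(P)\colon\rho(P)=\rho\}$.
- **(F3)** With $m=m(P)$, we have $I(P)=\sum_k\big(q_k-m_k+m_k\log\frac{m_k}{q_k}\big)+I_m(P)$, where $I_m(P)\ge0$ does not depend on $q$.

The *critical density* $\rho_{\rm c}$ is the supremum of those $\rho$ for which (2.2) has a minimiser $(m,\delta_0)$. In [CJK22] the phase transition is said to occur if $\rho_{\rm c}<\infty$.

### 2.2. Main result: existence of the phase transition

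**Theorem 2.1.** *Let $v=\lambda1_{\{0\}}$ with $\lambda>0$, and assume one of the following.*

- ***(L) Low activity.*** *$q=\varepsilon q^\circ$ with $\sum_kk^\gamma q^\circ_k<\infty$, where $\gamma=1$ for $d=1$ and $\gamma=1-\frac1{3d}$ for $d\ge2$, and $\varepsilon$ is small enough, depending on $d,\lambda,q^\circ$. Put $w_k=\exp(-\kappa\varepsilon k^{1-1/d})$, with a suitable $\kappa=\kappa(d,\lambda,q^\circ)>0$.*
- ***(W) Weak coupling.*** *$q_k\asymp k^{-s}$ with $2+\frac1d<s\le3$, and $\lambda$ is small enough, depending on $d,q$. Put $w_k=1$.*

*Then $\bar\rho=\sum_kkq_kw_k$ is finite, and the following hold.*

*(1) For every $\rho>0$, every minimiser $(m,\psi)$ of (2.2) satisfies*
$$m_k\le q_kw_k,\qquad k\in\mathbb N.\tag{2.3}$$
*In particular, $\rho_{\rm ma}(\psi)\ge\rho-\bar\rho$ and $\rho_{\rm c}\le\bar\rho<\infty$.*

*(2) For every $\rho>0$,*
$$\limsup_{N\to\infty}\frac1{|\Lambda_N|}\log\widehat{\mathbb P}_N\big(N_k\ge(q_kw_k+t)|\Lambda_N|\big)<0,\qquad k\in\mathbb N,\ t>0.\tag{2.4}$$

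*(3) In case (W), $\rho_{\rm c}\to\rho_{\rm f}$ as $\lambda\downarrow0$. In case (L), $\rho_{\rm c}\to0$ as $\varepsilon\downarrow0$, and $\rho_{\rm c}/\rho_{\rm f}\to1$ if $\rho_{\rm f}<\infty$.*

Part (2) is a statement about the particles themselves. For every fixed $K$ and $t>0$, with probability exponentially close to one, the boxes larger than $K$ carry a particle density of at least $\rho-\bar\rho-t$.

### 2.3. Further results: other potentials

Strictly positive definite potentials produce a condensate at arbitrarily large densities, under an explicit condition.

**Theorem 2.2.** *Assume that*
$$\Delta_0:=\sum_kkq_k(1-\mathrm e^{-2\bar vk})<\min\hat v/\bar v.$$
*Then for every $n\in\mathbb N$ there is a density $\rho\in[n+\rho_{\rm f}-\Delta_0,\,n+\rho_{\rm f}]$ at which (2.3) and (2.4) hold with $w_k=1$. At this density, every minimiser has $\rho_{\rm ma}(\psi)\ge n-\Delta_0>0$.*

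If $\min\hat v>0$, the condition holds for every $q$ with $\rho_{\rm f}<\infty$ once $v$ is multiplied by a small constant. For on-site $v$ of any strength, it holds whenever $\rho_{\rm f}<1$.

The next theorem shows that the restriction on $v$ in Theorem 2.1 cannot be dropped.

**Theorem 2.3.** *(1) If $\min\hat v<0$, then $\rho_{\rm c}=\infty$ for every $q$.*

*(2) Let $d\ge2$, let $v$ not be on-site, and let $q=\varepsilon q^\circ$ with $\log q^\circ_k=o(k^{1-1/d})$. Then $\rho_{\rm c}\to\infty$ as $\varepsilon\downarrow0$.*

### 2.4. On the summability conjecture

In [CJK22, Section 2.4] it is conjectured that the transition needs $\rho_{\rm f}<\infty$, and that summability is what decides its occurrence. For the weights $q_k=(4\pi\beta)^{-d/2}k^{-1-d/2}$ of the Bose gas, with $v$ independent of $\beta$, we obtain the following.

| Potential | Dimension | Regime | Critical density |
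|---|---|---|---|
| on-site | $d\ge3$ | $\beta\to\infty$ | $\rho_{\rm c}\sim(4\pi\beta)^{-d/2}\zeta(d/2)$ |
| on-site | $d=3,4$ | any $\beta$, $\lambda\downarrow0$ | $\rho_{\rm c}\to(4\pi\beta)^{-d/2}\zeta(d/2)$ |
| on-site | $d=2$ | $\beta\to\infty$ | $\rho_{\rm c}\asymp\beta^{-1}\log\beta$ |
| not on-site | $d\ge2$ | $\beta\to\infty$ | $\rho_{\rm c}\to\infty$ |
| $\min\hat v<0$ | any | any $\beta$ | $\rho_{\rm c}=\infty$ |

In the third row, which follows from (5.12) below, $\rho_{\rm f}=\infty$. So summability is not necessary. The last row, for example with $v=1\{|z|_1\le1\}$ in $d=3$, shows that it is not sufficient.

## 3. Discussion

### 3.1. What remains open

We do not know whether on-site repulsion gives $\rho_{\rm c}<\infty$ for every $\lambda$ and every $q$ with $\rho_{\rm f}<\infty$. In particular, at weak coupling with $s>3$ we have only Theorem 2.2. For positive definite potentials that are not on-site, we do not decide whether $\rho_{\rm c}$ is infinite. We make no claim about the gas of Brownian loops.

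### 3.2. Literature remarks

The closest earlier work is [CJK22]. Its Lemma 2.9 describes the condensed phase under the hypothesis $\rho_{\rm c}<\infty$, which Theorem 2.1 now verifies. König [K26] has since derived a variational formula with loops and interlacements for the Brownian gas, and leaves the corresponding transition open.

Condensation is known for hierarchical mixtures of non-overlapping cubes [J20, JN24], where partition functions satisfy a recursion. Quitmann and Taggi [QT22] prove the existence of macroscopic loops in lattice loop models by reflection positivity. The preprint [O26] asserts Bose–Einstein condensation in the dilute hard-sphere gas at positive temperature. These works concern other models. To our knowledge, no interacting case of the box model had been decided.

Maximising over external fields and showing that a constant field is optimal is the idea behind Gaussian domination [FSS76, DLS78], although we use no reflection positivity. The resulting correlation bounds are of Ruelle's type [R70]. Lemma 4.1 is a known submodular form of Shearer's inequality; compare [CGFS86, FMV11]. Step 2 of Section 5 is a Peierls-type argument.

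## 4. Backgrounds on a torus

In this section we assume $\min\hat v>0$.

### 4.1. Correlation functions and entropy

Fix $K\in\mathbb N$ and a torus $\mathbb T=(\mathbb Z/R\mathbb Z)^d$, with $R$ large compared with $K$ and the range of $v$. We admit only boxes of size at most $K$. For $h\in\mathbb R$ and a *background* $a\colon\mathbb T\to\mathbb N_0$, put
$$\mathbf q(\xi)=\prod_B\frac{q_B^{\xi_B}}{\xi_B!},\qquad\mathcal U_h(f)=\langle f,v*f\rangle-2\bar vh\sum_xf_x,\qquad Z_h(a)=\sum_\xi\mathbf q(\xi)\,\mathrm e^{-\mathcal U_h(a+\eta^\xi)}.$$
Since $\min\hat v>0$, we have $Z_h(a)\to0$ as $\|a\|\to\infty$, locally uniformly in $h$ and $q$. So maximising backgrounds exist, and locally only finitely many compete.

Let $E$ denote expectation under the Gibbs measure of $Z_h(a)$. Put $u_x=E\eta_x$, and for a configuration $\zeta$ put $W(\zeta)=Z_h(a+\eta^\zeta)/Z_h(a)$. We write $W(B)$ and $W(B,B')$ when $\zeta$ has one or two boxes. Shifting the summation variables gives
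$$E\xi_B=q_BW(B),\qquad E[\xi_B(\xi_{B'}-1_{B=B'})]=q_Bq_{B'}W(B,B').\tag{4.1}$$
Jensen's inequality gives
$$\log Z_h(a+f)-\log Z_h(a)\ge-\langle f,v*f\rangle-2\langle f,v*(a+u-h)\rangle.\tag{4.2}$$

For any random configuration $\xi$ and any $\sigma$-field $\mathcal F$, define the entropy $\mathsf S(\xi|\mathcal F)=E\log[\mathbf q(\xi)/P(\xi|\mathcal F)]$. If the background $a$ is $\mathcal F$-measurable, then
$$\mathsf S(\xi|\mathcal F)-E\,\mathcal U_h(a+\eta^\xi)\le E\log Z_h(a),\tag{4.3}$$
with equality for the Gibbs measure.

For a family $\mathcal A$ of boxes, let $\mathsf S(\mathcal A)$ be the entropy of the restriction $\xi_{\mathcal A}$. It equals $\sum_{B\in\mathcal A}q_B$ minus the relative entropy with respect to the Poisson law. It is submodular in $\mathcal A$, being Shannon's entropy plus an additive function.

For a Gibbs measure, $P(\xi_{\mathcal A}=\zeta)\le\mathbf q(\zeta)W(\zeta)$. Hence
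$$W\le1\quad\text{implies}\quad\mathsf S(\mathcal A)\ge0\text{ for every }\mathcal A.\tag{4.4}$$

**Lemma 4.1.** *Let $\mathsf S\ge0$ be submodular on the subsets of $[n]=\{1,\dots,n\}$, with $\mathsf S(\varnothing)=0$. If a random set $\mathcal A$ contains each element with probability at least $\theta$, then $E\,\mathsf S(\mathcal A)\ge\theta\,\mathsf S([n])$.*

*Proof.* Order the elements so that $p_i=P(i\in\mathcal A)$ decreases, and put $p_{n+1}=0$. Submodularity gives $\mathsf S(\mathcal A)\ge\sum_{i\in\mathcal A}(\mathsf S([i])-\mathsf S([i-1]))$. Hence $E\,\mathsf S(\mathcal A)\ge\sum_i(p_i-p_{i+1})\mathsf S([i])\ge p_n\mathsf S([n])$. ∎

### 4.2. From the torus to the variational formula

For $n\in\mathbb N_0$ and stationary $P$ with $\rho(P)<\infty$, put
$$\mathcal G_h(n,P)=\sum_kq_k-I(P)-\mathcal E(P)-2\bar vn\rho(P)-\bar vn^2+2\bar vh(n+\rho(P)).$$
By (2.1) and (2.2),
$$p(h):=\sup_{n,P}\mathcal G_h(n,P)=\sum_kq_k+\sup_{\rho\ge0}[2\bar vh\rho-\chi(\rho)].$$
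Call $\rho$ and $h$ *dual* if $\rho$ attains the last supremum. Every $\rho>0$ has a dual $h$, by convexity. Every $h$ has a dual $\rho$, because $\chi(\rho)\ge v(0)\rho^2$. If $(m,\psi)$ and $(P_n)_n$ are minimisers at a density dual to $h$, then $\mathcal G_h(n,P_n)=p(h)$ whenever $\psi(n)>0$.

**Proposition 4.2.** *Let $J_0$ be an open interval, $\delta>0$ and $w_k\in(0,1]$. Assume the following for all large $K$, all $R\ge R_0(K)$, all $h\in J_0$ and all weights between $q$ and $(1+\delta)q$: every maximiser of $Z_h$ is constant and satisfies $W(B)\le w_{|B|}$. Let $\rho>0$ be dual to some $h\in J_0$.*

*(a) The bounds (2.3) and (2.4) hold at the density $\rho$.*

*(b) Suppose that, for the weights $q$ and throughout $J_0$, the maximisers $n$ satisfy $n+u_x\in[\rho_-,\rho_+]$, up to errors that vanish as $K\to\infty$. Then every density dual to $h$ lies in $[\rho_-,\rho_+]$. So does $n+\rho(P)$ whenever $\mathcal G_h(n,P)=p(h)$.*

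*Proof.* We first show that
$$p(h)=\lim_{K\to\infty}\limsup_{R\to\infty}R^{-d}\log\max_aZ_h(a).\tag{4.5}$$
Identify $\mathbb T$ with a cube $Q\subset\mathbb Z^d$. Let $Q'$ consist of the sites whose distance from $Q^{\rm c}$ exceeds the range of $v$. We use two standard facts [G88, Chapter 15]. First, $H(P_Q|\mathbb P_Q)\le R^dI(P)$, where $H$ is relative entropy. Second, repeating a law $\mu$ independently in the translates of $Q$ and shifting at random gives a stationary law with $I\le R^{-d}H(\mu|\mathbb P_Q)$.

Take $(n,P)$ with $\mathcal G_h(n,P)>-\infty$, and a sample of $P$. Let $\xi$ consist of its boxes of size at most $K$ that lie in $Q'$. Let $\mathcal F$ be generated by its larger boxes with points in $Q$. Let $a$ be $n$ plus the field of these larger boxes on $Q'$, and zero elsewhere.

The field $a+\eta^\xi$ is at most $n$ plus the field of the whole sample. By dominated convergence, its expected mass is $R^d(n+\rho(P)+o(1))$. The chain rule gives $\mathsf S(\xi|\mathcal F)\ge R^d(\sum_{k\le K}q_k-I(P)-o(1))$. Since $v\ge0$, (4.3) yields
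$$\liminf_{R\to\infty}R^{-d}\log\max_aZ_h(a)\ge\mathcal G_h(n,P)-\sum_{k>K}q_k.$$

Conversely, take the Gibbs measure of a constant maximiser $n$. Delete the boxes not contained in $Q'$, repeat the result independently, and shift at random. The deletion does not increase the quadratic part of the energy. It changes the expected mass by $O(R^{d-1})$, since $E\xi_B\le q_B$, and it lowers $\mathsf S$ by at most $O(R^{d-1})$. The resulting law $P$ satisfies $\mathcal G_h(n,P)\ge R^{-d}\log Z_h(n)-O(1/R)$. This proves (4.5).

(a) Replace a single weight $q_k$ by $(1+t)q_k$ with $0<t\le\delta$, and mark the new quantities by a tilde. As a function of $q_k$, $\log\max_aZ_h(a)$ is a maximum of finitely many smooth functions. At a maximiser the derivative is $\sum_{|B|=k}W(B)\le R^dw_k$. So (4.5) gives $\tilde p(h)\le p(h)+tq_kw_k$.

By (F3), $\tilde{\mathcal G}_h(n,P)=\mathcal G_h(n,P)+m_k(P)\log(1+t)$. Averaging over a minimiser gives $m_k\log(1+t)\le tq_kw_k$, and $t\downarrow0$ proves (2.3). By (F1) and duality,
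$$\lim_{N\to\infty}\frac1{|\Lambda_N|}\log\widehat{\mathbb E}_N[(1+t)^{N_k}]=tq_k-\tilde\chi(\rho)+\chi(\rho)\le\tilde p(h)-p(h)\le tq_kw_k.$$
Markov's inequality with small $t$ proves (2.4).

(b) We have $\partial_h\log Z_h(n)=2\bar v\sum_x(n+u_x)$. By (4.5), all slopes of $p$ on $J_0$ lie in $2\bar v[\rho_-,\rho_+]$. Each number in question, multiplied by $2\bar v$, is the slope of a supporting line of $p$ at $h$. ∎

## 5. Maximising backgrounds are constant: proof of Theorem 2.1

Let $v=\lambda1_{\{0\}}$. We verify the hypothesis of Proposition 4.2 with $J_0=\mathbb R$ and $\delta=1$. All constants below are uniform in $h$, in large $K$ and $R\ge R_0(K)$, and in the weights between $q$ and $2q$, for which we keep writing $q$.

For a function $f$, let $\partial f$ be the set of nearest-neighbour edges on whose endpoints $f$ differs, and put $\partial U=\partial1_U$. We use the isoperimetric inequality [BL91]: for a discrete cube $Q$ and $U\subset Q$,
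$$\min(|U|,|Q\setminus U|)^{1-1/d}\le C\,\#\{e\in\partial U\colon e\subset Q\},\tag{5.1}$$
with the convention $0^0=0$.

In case (L) we have $\bar\rho=O(\varepsilon)$ for $d=1$. For $d\ge2$, put $t=\varepsilon k^{1-1/d}$ and $b=\frac1{3(d-1)}\le\frac13$. Then $kw_k=k^\gamma\varepsilon^{-b}\,t^b\mathrm e^{-\kappa t}$, so dominated convergence gives $\bar\rho=o(\varepsilon^{2/3})$.

**STEP 1.** *We reward the interfaces of a background.*

In case (L), put $\tau=c_1\varepsilon$, where $c_1>0$ is chosen in Step 5 and depends only on $d$, $\lambda$ and $q^\circ_{3^d}$. An edge belongs to $\partial B$ for at most $Ck^{1-1/d}$ boxes of size $k$. Hence there is a $k_*$, independent of $\varepsilon$, such that
$$\sum_{B\colon|B|>k_*,\ e\in\partial B}q_B\le\tau/8\qquad\text{for every edge }e.$$
Call $B$ *large* if $|B|>k_*$. For a set $F$ of edges, a large box $B$ is *forbidden* if $\partial B\cap F\ne\varnothing$. Let $Z_h(a,F)$ be the sum $Z_h(a)$ restricted to configurations without forbidden boxes.

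A *pair* is $(a,F)$ with $F\subset\partial a$. From now on, a *maximiser* is a pair that attains
$$M_h=\max_{(a,F)}Z_h(a,F)\,\mathrm e^{\tau|F|}.$$
We define $E$, $u$ and $W$ from the restricted sum, with $W(\zeta)=0$ if $\zeta$ contains a forbidden box. Then (4.1) and (4.2) remain valid.

In case (W), we put $\tau=0$ and admit only $F=\varnothing$.

**STEP 2.** *We bound the correlation functions of a maximiser.*

If $F=\varnothing$, maximality gives $W\le1$. We claim that every maximiser satisfies
$$W(B)\le2w_{|B|}^2,\qquad W(B,B')\le2w_{|B|}w_{|B'|},\qquad W(B)\le w_{|B|}\ \text{ if }a\text{ is constant}.\tag{5.2}$$
Only case (L) needs a proof.

For a pair $(b,F')$, put $\Xi(b,F')=Z_h(b,F')\mathrm e^{\tau|F'|}/M_h\le1$. Let $e\in\partial b\setminus F'$. Either no large box present has $e$ in its boundary, or at least one has. Therefore
$$\Xi(b,F')\le\mathrm e^{-\tau}\,\Xi(b,F'\cup\{e\})+\sum_Bq_B\,\Xi(b+1_B,F'),$$
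where the sum is over large $B$ with $e\in\partial B$ and $\partial B\cap F'=\varnothing$. All arguments on the right are pairs, and we call the passage to one of them a *move*.

The coefficients add up to at most $\mathrm e^{-\tau}+\tau/8\le\mathrm e^{-\tau/2}$. By induction, if at least $j$ moves are needed to reach a pair of the form $(b'',\partial b'')$, then $\Xi(b,F')\le\mathrm e^{-\tau j/2}$. In particular, a maximiser has $F=\partial a$.

Let $\zeta$ consist of one or two boxes that are not forbidden, and let $k$ be the largest size in $\zeta$. Let $F_0$ be the union of the boundaries of its non-large boxes, so that $|F_0|\le C(k_*)$. Then $(a+\eta^\zeta,F\setminus F_0)$ is a pair, and
$$W(\zeta)\le\mathrm e^{\tau|F_0|}\,\Xi(a+\eta^\zeta,F\setminus F_0).$$

Suppose that $j$ moves lead from this pair to $(b'',\partial b'')$. Then $b''=a+\eta^{\zeta'}$, where $\zeta'$ consists of $\zeta$ and the added boxes. Let $U$ be the union of the boxes of $\zeta'$.

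- If $|U|>R^d/2$, then $j\ge R^d/(2K)-2$.
- Otherwise $|\partial U|\ge ck^{1-1/d}$ by (5.1). An edge $e\in\partial U\setminus F_0$ lies in the boundary of a large box of $\zeta'$, so $e\notin F=\partial a$. Since $\eta^{\zeta'}$ jumps across $e$, we get $e\in\partial b''$. Hence one of the moves added $e$ to the edge set.

For large $R$, both cases give $j\ge ck^{1-1/d}-|F_0|$. Thus
$$W(\zeta)\le\mathrm e^{3\tau|F_0|/2}\,\mathrm e^{-c\tau k^{1-1/d}/2}.$$
If $a$ is constant, then $F=\varnothing$, and the same argument works with $F_0=\varnothing$. This proves (5.2) for small $\varepsilon$, with $\kappa=cc_1/4$.

**STEP 3.** *We reduce to backgrounds with values in $\{0,1\}$.*

Change a maximiser $a$ by $\pm1$ at one site $x$, and remove the edges at $x$ from $F$. Maximality and (4.2) give
$$a_x+u_x-h\ge-\tfrac12-\tfrac{d\tau}\lambda,\qquad\text{and}\qquad a_x+u_x-h\le\tfrac12+\tfrac{d\tau}\lambda\ \text{ if }a_x\ge1.\tag{5.3}$$
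For $h<-1$ this forces $a=0$. Now let $h\ge-1$.

In case (L), put $r=0$ and $\Delta=2\bar\rho+d\tau/\lambda$. In case (W), put
$$r=\sum_{k\le K}kq_k,\qquad\Delta=\sum_kkq_k\big(1-\mathrm e^{-\lambda k(2\rho_{\rm f}+3)}\big).$$
In case (W), (5.3) and $u_x\le r$ give $a_x+u_x-h\le\rho_{\rm f}+1$ everywhere. So (4.2) gives $W(B)\ge\mathrm e^{-\lambda|B|(2\rho_{\rm f}+3)}$.

In both cases, therefore, $|u_x-r|\le\Delta$. Moreover $\Delta\to0$ in the limit under consideration, and we assume $\Delta\le1/20$. By (5.3),
$$a_x\ge h-r-\tfrac12-2\Delta,\qquad\text{and}\qquad a_x=0\ \text{ or }\ a_x\le h-r+\tfrac12+2\Delta.\tag{5.4}$$

Put $J=[r+\frac12-2\Delta,\ r+\frac12+2\Delta]$. The functions $\mathcal U_h(f+n)$ and $\mathcal U_{h-n}(f)$ differ by a constant, so (5.4) has three consequences.

- For $h<\min J$, the only maximiser is $0$. For $h>\max J$, it is not a maximiser.
- For $h\in J$, the constant $1$ maximises $Z_h$ among the backgrounds $a\ge1$. Its Gibbs measure is that of the maximiser $0$ at $h-1$, so it satisfies $W\le1$, (5.2) and $|u_x-r|\le\Delta$.
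- A non-constant maximiser takes two values $n$ and $n+1$, with $h-n\in J$. Subtracting $n$ gives a maximiser at $h-n$.

It remains to exclude non-constant maximisers with values in $\{0,1\}$ for $h\in J$.

**STEP 4.** *We cut along the interface and glue.*

Let $h_0\le h$ lie in $J$. Assume that $0$ is a maximiser at $h_0$. Assume that $(a,F)$ is a maximiser at $h$ for which $V=\{a=0\}$ and $V'=\{a=1\}$ are non-empty and partition $\mathbb T$.

Take independent samples $\xi^a,\xi^0,\xi^1$ of the Gibbs measures of $(a,F)$ at $h$, of $0$ at $h_0$, and of $1$ at $h$. We attach these superscripts to all related quantities. Put
$$\theta=\frac{|V|}{R^d},\qquad\theta_B=\frac{|B\cap V|}{|B|},\qquad\theta'=1-\theta,\qquad\theta'_B=1-\theta_B,\qquad\nu_B=|B|\theta_B\theta'_B.$$
By translation invariance, $g_k=W^0(B)-W^1(B)$ depends only on $k=|B|$. Call $B$ *split* if $\nu_B>A$, where $A=\varepsilon^{-2/3}$ in case (L) and $A=\infty$ in case (W).

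Give every copy of every box $B$ an independent *anchor*, uniformly distributed in $B$. This yields the same model with anchored boxes $(B,x)$ of weight $q_B/|B|$, and it does not change the entropy of a sample. Let $\mathcal C$ be the family of anchored split boxes. Let $\mathcal A$ and $\mathcal A'$ be the families of the other anchored boxes with anchor in $V$ and in $V'$, respectively.

For each sample write $\eta=\alpha+\sigma$. Here $\alpha$ counts the particles of the boxes in $\mathcal A$, together with those particles of split boxes that lie in $V$. The field $\sigma$ is defined likewise from $\mathcal A'$ and $V'$. We form two new systems.

- The configuration $\xi^{\rm I}$ takes $\mathcal A$ from $\xi^a$ and $\mathcal A'$ from $\xi^0$. Its background consists of the particles of split boxes, taken from $\xi^a$ on $V$ and from $\xi^0$ on $V'$. The total field is $f^{\rm I}=\alpha^a+\sigma^0$.
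- The configuration $\xi^{\rm II}$ takes $\mathcal A$ from $\xi^1$ and $\mathcal A'$ from $\xi^a$. Its background is formed in the same way, with one full layer added. The total field is $f^{\rm II}=1+\alpha^1+\sigma^a$.

Let $\mathcal F$ be generated by the split boxes of the three samples. Regard $\xi^{\rm I}$ and $\xi^{\rm II}$ as configurations without anchors. By (4.3) and maximality,
$$\log Z_{h_0}(0)+\log Z_h(1)\ge\mathsf S(\xi^{\rm I}|\mathcal F)+\mathsf S(\xi^{\rm II}|\mathcal F)-E\,\mathcal U_{h_0}(f^{\rm I})-E\,\mathcal U_h(f^{\rm II}).\tag{5.5}$$

*Entropy of the pieces.* If $\mu=E\xi_B$, comparison with the Poisson law of mean $\mu$ gives $\mathsf S(\{B\})\le\mu(1+\log(q_B/\mu))\le2\sqrt{q_B\mu}$. By (5.2), each sample therefore has
$$\mathsf S(\mathcal C)\le\Sigma:=3\sum_{B\text{ split}}q_Bw_{|B|}.$$
Subadditivity gives $\mathsf S^a(\mathcal A|\mathcal C)+\mathsf S^a(\mathcal A'|\mathcal C)\ge\mathsf S(\xi^a)-\Sigma$.

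A uniformly random translate of $\mathcal A'\cup\mathcal C$ contains each anchored box with probability at least $\theta'$. Translation invariance, (4.4) and Lemma 4.1 give
$$\mathsf S^0(\mathcal A'|\mathcal C)=\mathsf S^0(\mathcal A'\cup\mathcal C)-\mathsf S^0(\mathcal C)\ge\theta'\mathsf S(\xi^0)-\Sigma.$$
In the same way, $\mathsf S^1(\mathcal A|\mathcal C)\ge\theta\,\mathsf S(\xi^1)-\Sigma$. By independence, these four conditional entropies add up to the entropy of the two glued configurations with their anchors.

*Entropy gained by forgetting the anchors.* Forgetting the anchors increases $\mathsf S(\cdot|\mathcal F)$ by the conditional relative entropy of the anchors with respect to independent uniform ones. Let $\mu_{B,x}$ be the mean multiplicity of $(B,x)$, and put $\mu_B=\sum_x\mu_{B,x}$. Comparing with independent anchors of law $\mu_{B,\cdot}/\mu_B$ bounds this relative entropy from below by $\sum_{B,x}\mu_{B,x}\log(|B|\mu_{B,x}/\mu_B)$.

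In $\xi^{\rm I}$, for a box that is not split, $|B|\mu_{B,x}/q_B$ equals $W^a(B)$ for $x\in V$ and $W^0(B)$ for $x\in V'$. Since $(t\log t)''\ge\frac12$ on $(0,2]$, this box contributes at least $\frac14q_B\theta_B\theta_B'(W^a(B)-W^0(B))^2$. In $\xi^{\rm II}$ the same holds with $W^1$ in place of $W^0$. The total gain is therefore at least
$$\Gamma:=\frac18\sum_{B\text{ not split}}q_B\,\theta_B\theta_B'\,g_{|B|}^2.$$

*Energy.* For each sample, $E\sum_x\alpha_x=\sum_{x\in V}u_x$ and $E\sum_x\sigma_x=\sum_{x\in V'}u_x$. Expand the squares, using $a^2=a$ and the translation invariance of $\xi^0$ and $\xi^1$. This gives the identity
$$\begin{aligned}E\,\mathcal U_{h_0}(f^{\rm I})+E\,\mathcal U_h(f^{\rm II})={}&E\,\mathcal U_h(a+\eta^a)+\theta'E\,\mathcal U_{h_0}(\eta^0)+\theta E\,\mathcal U_h(1+\eta^1)\\&+2\lambda(h-h_0)\sum_{x\in V}u^a_x+\lambda X,\end{aligned}$$
where
$$\begin{aligned}X={}&2\langle E\alpha^a,E\sigma^0\rangle+2\langle E\alpha^1,E\sigma^a\rangle-2E\langle\alpha^a,\sigma^a\rangle\\&+\big(E\|\sigma^0\|^2-\theta'E\|\eta^0\|^2\big)+\big(E\|\alpha^1\|^2-\theta E\|\eta^1\|^2\big).\end{aligned}\tag{5.6}$$

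Insert these estimates in (5.5), and use the case of equality in (4.3) for the three samples. We obtain
$$\log Z_h(a,F)+\Gamma-\lambda X-3\Sigma\le\theta\big[\log Z_{h_0}(0)+2\lambda(h-h_0)(r+\Delta)R^d\big]+\theta'\log Z_h(1).\tag{5.7}$$
In the next two steps we prove
$$\Gamma-\lambda X-3\Sigma>\tau|F|.\tag{5.8}$$
To estimate $g_k$, note that (4.2), the definition of $W$ and $h_0,h\in J$ give, for $|B|=k$,
$$W^0(B)\ge\mathrm e^{-6\Delta\lambda k},\qquad W^1(B)\le\mathrm e^{-(2-4\Delta)\lambda k}\,E\mathrm e^{Y},\qquad Y=2\lambda\sum_{x\in B}(r-\eta^1_x).\tag{5.9}$$

**STEP 5.** *We prove (5.8) in case (L).*

Here $F=\partial V$ and $Y\le0$. By (5.9), $g_{3^d}\ge(1-\mathrm e^{-\lambda})/2$ for small $\varepsilon$. At least $|\partial V|/(d3^d)$ cubes of side 3 meet both $V$ and $V'$. Each has $\theta_B\theta_B'\ge3^{-2d}$, and none is split. Hence $\Gamma\ge2c_1\varepsilon|\partial V|=2\tau|F|$ for a suitable $c_1=c_1(d,\lambda,q^\circ_{3^d})>0$. This defines $c_1$.

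Put $T=\sum_{B\text{ not split}}q_Bw_{|B|}\nu_B$. For each sample, $u_x\le2\bar\rho$ and
$$\sum_{x\in V}E\sigma_x=\sum_{x\in V'}E\alpha_x=\sum_{B\text{ not split}}\nu_BE\xi_B\le2T.\tag{5.10}$$
So the first two terms of (5.6) are at most $C\bar\rho T$, and the third is non-positive.

For the fourth term, we have $\theta'E\|\eta^0\|^2=\sum_{x\in V'}E(\eta^0_x)^2$. On $V'$ use $\sigma_x^2\le\eta_x^2-\alpha_x$, and on $V$ use $\sigma_x^2=\sigma_x+\sigma_x(\sigma_x-1)$. The linear terms cancel by (5.10). By (4.1) and (5.2), the fourth term is thus at most $\sum_{x\in V}E[\sigma^0_x(\sigma^0_x-1)]\le2\bar\rho T$. The fifth is treated in the same way. Hence $X\le C\bar\rho T$.

A box of size $k$ lies in a cube of volume at most $3^dk$, and $\nu_B\le\min(|B\cap V|,|B\cap V'|)$. Applying (5.1) to these cubes gives $\sum_{|B|=k}\nu_B^{1-1/d}\le Ck|\partial V|$. Split boxes have $|B|>A$. Therefore
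$$\lambda X+3\Sigma\le C|\partial V|\Big(\bar\rho^2A^{1/d}+A^{1/d-1}\sum_{k>A}kq_kw_k\Big).$$
For $d\ge2$ the bracket is $o(\varepsilon)$, because $\bar\rho=o(\varepsilon^{2/3})$ and $A=\varepsilon^{-2/3}$. For $d=1$ it is $O(\varepsilon^{4/3})+o(\varepsilon)$. This proves (5.8) for small $\varepsilon$.

**STEP 6.** *We prove (5.8) in case (W).*

Here no box is split, $\Sigma=\tau=0$, and all three samples have $W\le1$. Let $U_k$ be the difference of two independent uniform points of $G_k$. The function $D(z)=\#\{x\in V\colon x+z\in V'\}$ is symmetric and subadditive, and
$$D_k:=ED(U_k)=\sum_{|B|=k}\theta_B\theta_B'.$$

For $j>5^d$, the law of $U_j$ is at least $3^{-d}/j$ on $[-L_j,L_j]^d$. Average $D(z)\le D(y)+D(z-y)$ over $y\in[-L_j/2,L_j/2]^d$. This gives $D(z)\le CD_j$ for every $z$ in that smaller cube. By subadditivity,
$$|\partial V|\le CD_j,\qquad D_k\le C(k/j)^{1/d}D_j\ \ (k\ge j),\qquad D_k\le Ck^{1/d}|\partial V|.\tag{5.11}$$

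*The gain.* In (5.9) we have $Y\le2\lambda kr$, $EY\le2\lambda k\Delta$ and $EY^2\le C\lambda^2k^2$; the last bound uses $E(\eta^1_x)^2\le r+r^2$. Since $\mathrm e^Y\le1+Y+Y^2$ for $Y\le1$, there is a constant $c_2>0$ with
$$g_k\ge(2-12\Delta)\lambda k-C\lambda^2k^2\ge\lambda k\qquad\text{for }k\le c_2/\lambda.$$
We take $K\ge c_2/\lambda$. Then
$$8\Gamma\ge\Gamma_0:=\lambda^2\sum_{k\le c_2/\lambda}k^2q_kD_k>0.$$

*The loss.* Summing over anchors and using translation invariance gives $E\langle\sigma^0,\eta^0\rangle=\theta'E\|\eta^0\|^2$. So the fourth term of (5.6) equals $-E\langle\alpha^0,\sigma^0\rangle$, and likewise the fifth equals $-E\langle\alpha^1,\sigma^1\rangle$. By (4.1),
$$X=\sum_{B,B'}q_Bq_{B'}\theta_B\theta'_{B'}|B\cap B'|\,\Psi(B,B'),$$
where
$$\Psi(B,B')=2W^a(B)W^0(B')+2W^1(B)W^a(B')-2W^a(B,B')-W^0(B,B')-W^1(B,B').$$

We claim that each sample satisfies $W(B,B')\ge W(B)-C\min(1,\lambda|B'|)$. Indeed, let $Y_B$ be the Boltzmann factor for adding $B$, so that $EY_B=W(B)\le1$. Adding $B'$ afterwards raises the energy by at most $\lambda\sum_{x\in B'}(2\eta_x+5)$. The claim follows from $\mathrm e^{-t}\ge1-t$ and $E[Y_B\eta_x]=\sum_{B''\ni x}q_{B''}W(B,B'')\le r$.

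Apply the claim with the smaller box in the role of $B'$, and bound the one-point functions of that box by 1. With $k=|B|$ and $k'=|B'|$, we get
$$\Psi(B,B')\le\operatorname{sgn}(k'-k)\,g_{\max(k,k')}+C\min(1,\lambda k,\lambda k').$$
For $k=k'$, this follows by averaging the two possible choices. Further, with $U_k$ and $U'_{k'}$ independent,
$$\sum_{|B|=k,\,|B'|=k'}\theta_B\theta'_{B'}|B\cap B'|=kk'\,ED(U_k+U'_{k'})\le kk'(D_k+D_{k'}).$$
The middle expression is symmetric in $k$ and $k'$, so the terms containing $g$ cancel. Hence
$$\lambda X\le C\lambda\sum_kkq_kD_k\sum_{k'}k'q_{k'}\min(1,\lambda k,\lambda k').$$

Fix a large $k_1$, and divide the sum over $k$ into three ranges.

- For $k\le k_1$, the contribution is at most $C(k_1)\lambda^2|\partial V|$. This is $o(\Gamma_0)$ as $\lambda\downarrow0$, by (5.11) and because $\sum_kk^2q_k=\infty$ for $s\le3$.
- For $k_1<k\le c_2/\lambda$, the contribution is at most $C\Gamma_0\sum_{k'}k'q_{k'}\min(1,k'/k_1)$. The last sum tends to zero as $k_1\to\infty$.
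- For $k>c_2/\lambda$, the inner sum is $o(1)$ as $\lambda\downarrow0$. Let $D_*$ be the minimum of $D_j$ over $c_2/(2\lambda)\le j\le c_2/\lambda$. By (5.11) and $s>2+1/d$, we have $\lambda\sum_{k>c_2/\lambda}kq_kD_k\le C\lambda^{s-1}D_*\le C\Gamma_0$.

Choosing first $k_1$ large and then $\lambda$ small gives $\lambda X<\Gamma$. This is (5.8).

**STEP 7.** *We exclude non-constant maximisers.*

By (5.7) and (5.8), the situation of Step 4 implies
$$\log M_h<\theta\big[\log Z_{h_0}(0)+2\lambda(h-h_0)(r+\Delta)R^d\big]+\theta'\log Z_h(1).\tag{$*$}$$
Let $h_*$ be the supremum of all $h$ such that $0$ is a maximiser throughout $(-\infty,h]$. By Step 3, $h_*\in J$. By continuity, $0$ is a maximiser at $h_*$.

For $h\in J$ with $h\le h_*$, take $h_0=h$. Then the right-hand side of $(*)$ is at most $\log M_h$. So there is no non-constant maximiser at such $h$.

Near $h_*$, all maximisers take values in $\{0,1\}$ by (5.4), so finitely many pairs compete. By the definition of $h_*$ and continuity, there is a second maximiser at $h_*$. It is constant, so $Z_{h_*}(1)=Z_{h_*}(0)$.

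For $h\in J$ with $h>h_*$, take $h_0=h_*$. Convexity in $h$ gives
$$\log Z_h(1)\ge\log Z_{h_*}(0)+2\lambda(h-h_*)(1+r-\Delta)R^d.$$
Hence the right-hand side of $(*)$ is at most $\log Z_h(1)\le\log M_h$, which is again a contradiction. By Step 3, all maximisers are constant for every $h\in\mathbb R$.

**STEP 8.** *We finish the proof of Theorem 2.1.*

We now know that $M_h=\max_aZ_h(a)$. Every background that attains this maximum is constant, and it satisfies $W(B)\le w_{|B|}$ by (5.2). Proposition 4.2(a) proves parts (1) and (2).

For part (3) in case (W), take $h\in(-1,0)$. The maximiser is $0$, and $|u_x-r|\le\Delta$. By Proposition 4.2(b), a dual density is at least $\rho_{\rm f}-\Delta$. Its minimisers have $\psi=\delta_0$, because $\mathcal G_h(n,P)$ strictly decreases in $n$ for $h<0$. Hence $\rho_{\rm f}-\Delta\le\rho_{\rm c}\le\rho_{\rm f}$.

In case (L), take $h\in(\frac12-3\Delta,\frac12-2\Delta)$. The maximiser is $0$, and (4.2) gives $\mathrm e^{-8\lambda\Delta k}\le W(B)\le w_k$ for $|B|=k$. By Proposition 4.2(b), a minimiser at a dual density has $n+\rho(P_n)\le\bar\rho<1$ whenever $\psi(n)>0$. Hence $\psi=\delta_0$, and
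$$\sum_kkq_k\,\mathrm e^{-8\lambda\Delta k}\le\rho_{\rm c}\le\sum_kkq_k\,\mathrm e^{-\kappa\varepsilon k^{1-1/d}},\qquad\Delta=O(\bar\rho+\varepsilon).\tag{5.12}$$
Dominated convergence proves (3). For $d=2$ and $q^\circ_k=k^{-2}$, both bounds in (5.12) are of order $\varepsilon\log(1/\varepsilon)$. ∎

## 6. Other potentials

### 6.1. Condensation near integer densities: proof of Theorem 2.2

The assumption implies $\min\hat v>0$, $\rho_{\rm f}<\infty$ and $\Delta_0<1$. Let $a$ maximise $Z_h$ over all integer-valued backgrounds, of either sign. Then $W\le1$.

By (4.2) with $f=-1_{\{x\}}$, we have $v*(a+u-h)\le v(0)/2$ everywhere. By (4.2) with $f=1_B$, it follows that $W(B)\ge\mathrm e^{-2\bar v|B|}$. Hence $u_x\in[\rho_{\rm f}-\Delta_0,\rho_{\rm f}]$, up to an error that vanishes as $K\to\infty$.

Let $J_0$ be a small open interval around $n+\rho_{\rm f}-\Delta_0/2$. For $h\in J_0$ and large $K$, we have $2\bar v\|n+u-h\|_\infty<\min\hat v$. This remains true for weights between $q$ and $(1+\delta)q$ if $\delta$ is small. With $f=a-n$, Jensen's inequality gives
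$$0\ge\log\frac{Z_h(n)}{Z_h(a)}\ge\langle f,v*f\rangle+2\langle f,v*(n+u-h)\rangle\ge\min\hat v\,\|f\|_2^2-2\bar v\|n+u-h\|_\infty\|f\|_1.$$
As $f$ is integer-valued, $\|f\|_2^2\ge\|f\|_1$, so $f=0$. Thus $n$ is the only maximiser, also among the non-negative backgrounds. Proposition 4.2 with $w_k=1$ finishes the proof. ∎

### 6.2. Obstructions: proof of Theorem 2.3

Let $(m,\psi)$ and $(P_n)_n$ be minimisers at some density $\rho$. If $\psi(n)>0$, then $P_n$ minimises $I+\mathcal E$ at its own density, since otherwise we could replace it by a better law. By (F2), $(m(P_n),\delta_0)$ is then a minimiser of (2.2) at that density. Hence
$$\rho(P_n)\le\rho_{\rm c}\qquad\text{whenever }\psi(n)>0.\tag{6.1}$$

(1) Assume $\rho_{\rm c}<\infty$. Drop $I+\mathcal E\ge0$ from (2.1). By (6.1) and Jensen's inequality,
$$\chi(\rho)\ge\bar v\sum_n\psi(n)\big[(n+\rho(P_n))^2-\rho(P_n)^2\big]\ge\bar v(\rho^2-\rho_{\rm c}^2).$$

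Now choose $\omega$ with $\hat v(\omega)<0$. Let $\phi$ be uniform on $[0,2\pi)$. Given $\phi$, place boxes of size one as a Poisson process with intensity $\rho(1+\cos(\omega\cdot x+\phi))$. The resulting law $P$ is stationary, with $\rho(P)=\rho$ and
$$\mathcal E(P)=\big(\bar v+\tfrac12\hat v(\omega)\big)\rho^2+v(0)\rho.$$
Convexity of relative entropy gives $I(P)=O(\rho\log\rho)$. For large $\rho$ this contradicts the lower bound.

(2) Assume that $\rho_{\rm c}\le M$ along a sequence $\varepsilon\downarrow0$. For $h\in\mathbb Z+\frac12$, put $\mathcal E_h(P)=\sum_zv(z)P((\eta_0-h)(\eta_z-h))$. For a half-integer density $\rho$, a minimiser satisfies
$$\chi(\rho)-\bar v\rho^2=\sum_n\psi(n)\big[I(P_n)+\mathcal E_{\rho-n}(P_n)\big].\tag{6.2}$$

*Lower bound.* Let $\rho(P)\le M$ and $\mu=\sum_km_k(P)$. If $h<0$, then clearly $\mathcal E_h(P)\ge\bar v/4$. If $h\ge2M+1$, then $\mathcal E_h(P)\ge\bar v(h^2-2hM)\ge\bar v/4$. For the remaining $h$, use $(i-h)(j-h)\ge\frac14-h|i-j|$ for $i,j\in\mathbb N_0$. For $z$ in the support of $v$, Hölder's inequality gives
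$$P|\eta_0-\eta_z|\le C\sum_km_k(P)k^{1-1/d}\le CM^{1-1/d}\mu^{1/d}.$$
By (F3) and Jensen's inequality, $I(P)\ge\mu\log(\mu/\sum_kq_k)-\mu$. Hence $I(P)+\mathcal E_h(P)\ge\bar v/4-o(1)$ as $\varepsilon\downarrow0$, uniformly in $P$ and $h$. By (6.1) and (6.2),
$$\chi(\rho)-\bar v\rho^2\ge\bar v/4-o(1),\qquad\text{uniformly over half-integer }\rho.\tag{6.3}$$

*Upper bound.* Choose $z\ne0$ with $v(z)>0$, and assume without loss of generality that $z_1\ne0$. Fix an odd $t>|z_1|$, and put $\ell=(2j+1)t$ with $j\in\mathbb N$. Place one cube of side $\ell$ at each point of $2t\mathbb Z\times(\ell\mathbb Z)^{d-1}$, and shift at random.

The field $\eta$ equals $j$ and $j+1$ on alternating slabs of width $t$. So the resulting law $P$ has density $\rho=j+\frac12$, and $P(\eta_0\ne\eta_z)\ge1/t$. Therefore
$$\chi(\rho)-\bar v\rho^2\le I(P)+\mathcal E_\rho(P)\le\sum_kq_k+\frac{|\log q_{\ell^d}|}{2t\ell^{d-1}}+\frac{\bar v}4-\frac{v(z)}{2t}.$$
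For fixed $\varepsilon$, the second term vanishes as $j\to\infty$. For small $\varepsilon$ this contradicts (6.3). ∎
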